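# Changes of variables that preserve the Mahler measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lalín and Nair found a family of one-variable substitutions that preserve the Mahler measure of every polynomial. We extend their theorem to simultaneous substitutions in any number of variables. Their degree hypothesis becomes a condition on Newton polytopes, which is necessary and sufficient for an invariance that survives small changes of the coefficients. We also determine all measure-preserving substitutions that change only one variable, and all birational ones in two variables. An explicit example shows that the new substitutions cannot all be obtained by composing those of the last two kinds.

## 1. Introduction

Let $\mu$ be the Haar probability measure on $\mathbb T^n$, and let $\mathrm m(P)=\int\log|P|\,d\mu$. A *substitution* is a tuple $\Phi=(\phi_1,\dots,\phi_n)$ of elements of $\mathbb C(x_1,\dots,x_n)$. It *preserves the Mahler measure* if $P\circ\Phi\ne0$ and
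$$\mathrm m(P\circ\Phi)=\mathrm m(P)$$
for every nonzero $P\in\mathbb C[x_1,\dots,x_n]$. Put $f^*(x)=\bar f(x_1^{-1},\dots,x_n^{-1})$, where the bar conjugates the coefficients. On $\mathbb T^n$ we have $f^*(x)=\overline{f(x)}$.

### Known results

**Theorem (Lalín–Nair [LN]).** *Let $g\in\mathbb C[x]$ have no zero in the closed unit disc, let $k>\deg g$, and let $|\lambda|=1$. Replacing one variable $x$ by $\lambda x^kg^*(x)/g(x)$ preserves the Mahler measure.*

These functions are the finite Blaschke products vanishing at $0$, which preserve $\mu$ by Löwner's lemma. Nonsingular monomial substitutions also preserve $\mu$. So do the shears $(x,y)\mapsto(x,yB(x))$, with $B$ a Blaschke product, which appear in the work of Slipantschuk, Bandtlow and Just [SBJ].

On the real line, the analogous invariance of Lebesgue measure is due to Boole. It has a converse due to Pólya and Szegő, and an $n$-dimensional analogue for hyperplane arrangements due to Aomoto and Forrester [AF]. Letac [L] classified the functions that send *every* Cauchy law to a Cauchy law.

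In birational geometry, Blanc [B] proved that the plane Cremona maps preserving $dx\wedge dy/(xy)$ are generated by $(\mathbb C^*)^2$, $\mathrm{SL}_2(\mathbb Z)$ and $(y,(1+y)/x)$. The last map does not preserve $\mathbb T^2$. Blanc and Mangolte [BM] found generators for the birational diffeomorphisms of the real torus, with no condition on the measure.

I know of no earlier converse to the Lalín–Nair theorem, and of no comparable criterion for simultaneous substitutions.

### The main theorem

A substitution that preserves the Mahler measure can always be written as
$$\phi_i=\lambda_i\,x^{q_i}\prod_{j=1}^N\left(\frac{g_j^*}{g_j}\right)^{c_{ij}}\qquad(1\le i\le n),\tag{1}$$
where $|\lambda_i|=1$, $q_i\in\mathbb Z^n$, $c_{ij}\in\mathbb Z$, and the $g_j$ are nonzero Laurent polynomials in $n$ variables (see §2). Multiplying $g_j$ by a monomial changes only the $q_i$. We may therefore assume that each $g_j$ is of one of two kinds:

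- *regular*: it has no zero on $\mathbb T^n$ and has a continuous logarithm there;
- *singular*: it has a zero on $\mathbb T^n$ and a nonzero constant term.

For such a polynomial $g$, with Newton polytope $\Delta$, define the rational polyhedron
$$K(g)=\begin{cases}\{ta-b:\ t\ge0,\ a,b\in\Delta\}&\text{if $g$ is regular,}\\ \operatorname{span}_{\mathbb R}\Delta&\text{if $g$ is singular.}\end{cases}$$
For $\kappa=(\kappa_1,\dots,\kappa_N)\in(\mathbb R^n)^N$, let $M(\kappa)$ be the $n\times n$ matrix whose $i$-th row is $q_i+\sum_jc_{ij}\kappa_j$.

**Theorem A.** *For a substitution $\Phi$ written as in (1), the following are equivalent.*

*(i) $\det M(\kappa)\neq0$ for all $\kappa\in K(g_1)\times\dots\times K(g_N)$.*

*(ii) $\Phi$ preserves the Mahler measure, and still does after any sufficiently small change of the nonzero coefficients of $g_1,\dots,g_N$.*

Take $n=N=c_{11}=1$ and $q_1=k$, and let $g$ have degree $d\ge1$ and no zero in the closed disc. Then $K(g)=[-d,\infty)$, and (i) says exactly that $k>d$. This case of (i)⇒(ii) is the Lalín–Nair theorem.

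**Example 1.** For any finite Blaschke products $B_j$ and any nonzero row vectors $a_j=(a_{j1},\dots,a_{jn})\in\mathbb Z^n$, the substitution
$$\phi_i=x_i\prod_jB_j(x^{a_j})^{a_{ji}}$$
preserves the Mahler measure. Indeed, $M(\kappa)=I+\sum_jt_ja_j^{\mathsf T}a_j$ with all $t_j\geq0$, and this matrix is positive definite. This is a multiplicative analogue of the maps in [AF].

**Example 2.** Let $\varphi$ and $\psi$ each have the form $\lambda x^ky^lg^*/g$, where $|\lambda|=1$, the polynomial $g$ has no zero in the closed bidisc, $k\ge\deg_xg$ and $l\ge\deg_yg$. Then
$$\big(x\,\varphi(x,y),\ y\,\psi(1/x,y)\big)$$
preserves the Mahler measure. Indeed, the rows of $M(\kappa)$ lie in $[1,\infty)\times[0,\infty)$ and $(-\infty,0]\times[1,\infty)$ respectively, so $\det M(\kappa)\ge1$. One instance is
$$\Theta(x,y)=\left(\frac{x(3xy+x+y)}{3+x+y},\ \frac{y(xy+3y+1)}{xy+3x+1}\right).\tag{2}$$
Both denominators have Mahler measure $\log3$. Smyth's evaluation of $\mathrm m(1+x+y)$ [S] therefore gives, with $G=3+x+y$ and $H=xy+3x+1$,
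$$\mathrm m\big(GH+x(3xy+x+y)H+y(xy+3y+1)G\big)=\log9+\frac{3\sqrt3}{4\pi}L(\chi_{-3},2).$$

### Two classifications

The next results make no assumption about perturbations.

**Theorem B.** *Let $y=(y_1,\dots,y_{n-1})$ and $R\in\mathbb C(x,y)$. The substitution $(R,y)$ preserves the Mahler measure if and only if $R$ or $1/R$ equals*
$$\lambda x^ky^b\,g^*/g,$$
*where $|\lambda|=1$, $b\in\mathbb Z^{n-1}$, $g\in\mathbb C[x,y]$, $k>\deg_xg$, and $g(\cdot,y)$ has no zero in the closed unit disc for almost every $y\in\mathbb T^{n-1}$.*

In particular, in one variable the Lalín–Nair substitutions and their reciprocals are the only ones that preserve the Mahler measure.

**Theorem C.** *The birational substitutions in two variables that preserve the Mahler measure form the group $\Gamma$ generated by the rotations $\mathbb T^2$, the monomial maps $\mathrm{GL}_2(\mathbb Z)$, and the shears*
$$s_\alpha(x,y)=\left(x,\ y\,\frac{x-\alpha}{1-\bar\alpha x}\right),\qquad0<|\alpha|<1.$$

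Finally, Theorem A cannot be obtained by iterating these simpler substitutions.

**Theorem D.** *The map $\Theta$ in (2) is not a composite of Mahler-measure-preserving substitutions in two variables, each of which is birational or leaves a variable unchanged.*

By the Smith normal form, such composites include all nonsingular monomial maps.

We do not classify all substitutions when $n\ge2$. Those whose invariance is destroyed by perturbation are treated only in the settings of Theorems B and C.

## 2. Preliminaries

Call a rational function $f$ *unitary* if $ff^*=1$. A nonzero polynomial vanishes only on a null subset of $\mathbb T^n$, so $f$ is unitary exactly when $|f|=1$ almost everywhere on $\mathbb T^n$.

Write a unitary $f$ as $p/g$ with coprime Laurent polynomials. Then $p/g=g^*/p^*$, and both fractions are reduced. Hence
$$f=\lambda x^qg^*/g,\qquad|\lambda|=1,\quad g\text{ and }g^*\text{ coprime}.\tag{3}$$

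For $a\in\mathbb Z^n$, put $\Phi^a=\prod_i\phi_i^{a_i}$.

**Lemma 1.** *The following are equivalent.*

*(a) $\Phi$ preserves the Mahler measure.*

*(b) The $\phi_i$ are unitary, and $\int\Phi^a\,d\mu=0$ for all $a\ne0$.*

*(c) The $\phi_i$ are unitary, and $\Phi_*\mu=\mu$.*

*Proof.* A measure on $\mathbb T^n$ is determined by its Fourier coefficients, so (b) implies (c). Clearly (c) implies (a).

Assume (a). Write a nonzero $a$ as $a^+-a^-$, with nonnegative vectors $a^\pm$. Applying (a) to $x^{a^+}-wx^{a^-}$ and to $x^{a^-}$ gives $\mathrm m(\Phi^a-w)=\log^+|w|$ for all $w\in\mathbb C$. So the measure $\sigma=(\Phi^a)_*\mu$ on $\mathbb C$ satisfies
$$\int\log|z-w|\,d\sigma(z)=\log^+|w|.$$
Since $\int\log^+|z|\,d\sigma<\infty$, we may take distributional Laplacians. This shows that $\sigma$ is Haar measure on $\mathbb T$, and (b) follows. ∎

Lemma 1 and (3) justify the form (1). Lemma 1 also shows that invariance persists when $P$ has extra variables that are left unchanged.

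For a substitution with unitary coordinates, put
$$J_\Phi=\det\left(\frac{x_l}{\phi_i}\frac{\partial\phi_i}{\partial x_l}\right).$$
At a point of $\mathbb T^n$ where $\Phi$ is holomorphic, this is the real Jacobian of $\Phi$ in angular coordinates.

**Lemma 2.** *Suppose $\Phi$ preserves the Mahler measure. Then $|J_\Phi|\ge1$ at every point of $\mathbb T^n$ where $\Phi$ is holomorphic. If $\Phi$ is birational, then $J_\Phi\equiv1$ or $J_\Phi\equiv-1$.*

*Proof.* For a small closed ball $U\subset\mathbb T^n$ about such a point,
$$\mu(U)\le\mu\big(\Phi^{-1}(\Phi U)\big)=\mu(\Phi U)\le\int_U|J_\Phi|\,d\mu.$$
Shrinking $U$ proves the first claim. A birational map is injective off a proper algebraic subset, so in that case both inequalities are equalities. The rational function $J_\Phi^2-1$ then vanishes almost everywhere on $\mathbb T^n$, hence identically. ∎

## 3. Proof of Theorem A

For $v\in\mathbb Z^n$, write $t^vx=(t^{v_1}x_1,\dots,t^{v_n}x_n)$. If $g$ is regular and $x\in\mathbb T^n$, the Laurent polynomial $t\mapsto g(t^vx)$ has winding number $0$ on $\mathbb T$. The argument principle gives two facts about the Newton polytope $\Delta$ of $g$.

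- **(W1)** For every $v$ we have $\min_\Delta\langle v,\cdot\rangle\le0$. Hence $0\in\Delta$.
- **(W2)** If $\min_\Delta\langle v,\cdot\rangle=0$, then for every $x\in\mathbb T^n$ the function $t\mapsto g(t^vx)$ is a polynomial with no zero in $|t|\le1$.

Let $A_j$ be the support of $g_j$, and put $L_j=\operatorname{span}_{\mathbb R}A_j$ and $K_j=K(g_j)\subset L_j$. For both kinds of $g_j$ the Newton polytope contains $0$, so $L_j$ is also the affine hull of $A_j$. We identify $\mathbb C^{A}$ with the space of Laurent polynomials whose support is contained in $A$.

### 3.1. Proof that (i) implies (ii)

For $u\in L^\infty(\mathbb T^n)$, let $\operatorname{sp}u\subset\mathbb Z^n$ be the support of its Fourier transform. Then $\operatorname{sp}\bar u=-\operatorname{sp}u$, and Parseval's identity gives $\operatorname{sp}(u_1u_2)\subset\operatorname{sp}u_1+\operatorname{sp}u_2$.

We claim that every $g\in\mathbb C^{A_j}$ close to $g_j$ satisfies
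$$\operatorname{sp}(g^*/g)\subset K_j.\tag{4}$$
If $g_j$ is singular, this holds because $g^*/g$ is invariant under $x\mapsto t^vx$ for all $t\in\mathbb T$ and all integral $v\perp L_j$.

If $g_j$ is regular, then so is $g$, with the same Newton polytope $\Delta$. Let $b\in\mathbb Z^n$ lie outside the cone $\mathbb R_{\ge0}\Delta$. Choose an integral $v$ that is nonnegative on $\Delta$ and has $\langle v,b\rangle<0$. By (W2), the function $t^{-\langle v,b\rangle}/g(t^vx)$ is holomorphic in $|t|\le1$ and vanishes at $0$. Therefore
$$\int\frac{x^{-b}}{g(x)}\,d\mu(x)=\int x^{-b}\int_{\mathbb T}\frac{t^{-\langle v,b\rangle}}{g(t^vx)}\,d\mu(t)\,d\mu(x)=0.$$
Thus $\operatorname{sp}(1/g)\subset\mathbb R_{\ge0}\Delta$. Since $\operatorname{sp}g^*\subset-\Delta$, this proves (4).

As $K_j$ is convex and $|g^*/g|=1$, it follows that $\operatorname{sp}\big((g^*/g)^e\big)\subset eK_j$ for all $e\in\mathbb Z$. So for $\Phi$, and for each small perturbation of it, every element of $\operatorname{sp}\Phi^a$ has the form
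$$\sum_ia_iq_i+\sum_j\Big(\sum_ia_ic_{ij}\Big)\kappa_j=aM(\kappa),\qquad\kappa_j\in K_j.$$
By (i), this is nonzero when $a\ne0$. Hence $\int\Phi^a\,d\mu=0$, and Lemma 1 applies.

### 3.2. Gradients of the factors

For $g=\sum_{a\in A}\gamma_ax^a$, and $x\in\mathbb T^n$ with $g(x)\neq0$, the angular gradient of $\arg(g^*/g)$ is
$$\kappa_g(x)=-2\sum_{a\in A}\operatorname{Re}\left(\frac{\gamma_ax^a}{g(x)}\right)a.$$
Let $\delta$ be the restriction of $\det M$ to $L_1\times\dots\times L_N$. It is affine in each $\kappa_j$ separately, since changing $\kappa_j$ adds multiples of a single vector to the rows of $M$. Wherever no $g_j$ vanishes on the torus,
$$J_\Phi(x)=\delta\big(\kappa_{g_1}(x),\dots,\kappa_{g_N}(x)\big).\tag{5}$$

We will use the following openness property.

- **(O)** For fixed $x\in\mathbb T^n$, the map $g\mapsto\kappa_g(x)$ from $\{g\in\mathbb C^{A_j}:g(x)\ne0\}$ to $L_j$ is open.

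Indeed, $g\mapsto(\gamma_ax^a/g(x))_a$ is an open map onto the hyperplane $\sum z_a=1$. The real affine map $z\mapsto-2\sum(\operatorname{Re}z_a)a$ sends that hyperplane onto $L_j$.

The next lemma recovers $K(g)$ from gradients.

**Lemma 3.** *Let $g$ be regular with support $A$. Let $\mathcal U$ be its connected component in the set of polynomials in $\mathbb C^A$ with no zero on $\mathbb T^n$. Put $S=\{\kappa_h(x):h\in\mathcal U,\ x\in\mathbb T^n\}$. Then, for every $v\in\mathbb Z^n$,*
$$\inf_S\langle v,\cdot\rangle\le\inf_{K(g)}\langle v,\cdot\rangle.$$

*Proof.* Let $\alpha$ and $\beta$ be the minimum and maximum of $\langle v,\cdot\rangle$ on $A$. By (W1), $\alpha\le0$. Put $h_r(x)=g(r^vx)$.

*Case $\alpha<0$.* For general $x\in\mathbb T^n$, the function $g(t^vx)$ has a pole at $t=0$. Its winding number is $0$, so it also has a zero in $0<|t|<1$. Hence $h_r$ vanishes somewhere on $\mathbb T^n$ for some $r\in(0,1)$.

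By compactness there is a largest such $r$, say $\rho$. Choose $z\in\mathbb T^n$ with $h_\rho(z)=0$. For $\rho<r\le1$ we have $h_r\in\mathcal U$, and
$$\langle v,\kappa_{h_r}(z)\rangle=-2r\frac{d}{dr}\log|g(r^vz)|.$$
The function $g(r^vz)$ is a nonzero Laurent polynomial in $r$ that vanishes at $\rho$. So the right side tends to $-\infty$ as $r\downarrow\rho$.

*Case $\alpha=0$.* Here $\inf_{K(g)}\langle v,\cdot\rangle=-\beta$. By (W2), $h_r\in\mathcal U$ for $0\le r\le1$. The polynomial $h_0$ consists of the terms of $g$ with $\langle v,a\rangle=0$.

Choose $z\in\mathbb T^n$ minimizing $|h_0|$, and $b\in A$ with $\langle v,b\rangle=\beta$. For $0\le s<1$, the polynomial
$$h(x)=h_0(x)+s\,h_0(z)z^{-b}x^b$$
has no zero on $\mathbb T^n$, and so lies in $\mathcal U$. It satisfies $\langle v,\kappa_h(z)\rangle=-2\beta s/(1+s)$, which tends to $-\beta$ as $s\to1$. ∎

### 3.3. Proof that (ii) implies (i)

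**Step 1: $\delta$ does not depend on $\kappa_j$ when $g_j$ is singular.**

Say $j=1$ and $g_1(z)=0$, with $z\in\mathbb T^n$. Write
$$\delta=\delta_0+\langle\ell,\kappa_1\rangle,$$
where $\delta_0\in\mathbb R$ and $\ell\in L_1$ are polynomial functions of $\kappa_2,\dots,\kappa_N$.

Suppose $\ell\not\equiv0$. By (O), we can change $g_2,\dots,g_N$ arbitrarily slightly so that none of them vanishes at $z$, and so that $\ell\ne0$ at $(\kappa_{g_2}(z),\dots,\kappa_{g_N}(z))$. Fix these polynomials and the resulting values of $\delta_0$ and $\ell$.

The function $\langle\ell,\cdot\rangle$ is not constant on $A_1$. Hence the linear forms
$$\eta(g)=\sum_a\gamma_az^a,\qquad\xi(g)=\sum_a\langle\ell,a\rangle\gamma_az^a$$
on $\mathbb C^{A_1}$ are independent. Also $\eta(g_1)=0$. So, with $g$ arbitrarily close to $g_1$, we can give $\xi$ a fixed nonzero value and let $\eta$ be any sufficiently small nonzero number.

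The ratio $\xi/\eta$ then takes every complex value of large modulus, so its real part takes every real value. In particular we can arrange that
$$J_\Phi(z)=\delta_0-2\operatorname{Re}(\xi/\eta)=0.$$
The perturbed map is holomorphic at $z$, so this contradicts Lemma 2.

**Step 2: analytic continuation.**

Renumber so that the regular polynomials are $g_1,\dots,g_r$, and keep the singular ones fixed. By Step 1, we may view $\delta$ as a function of $\kappa_1,\dots,\kappa_r$. Define $\mathcal U_j$ and $S_j$ as in Lemma 3.

Each integral $\int\Phi^a\,d\mu$ is a real-analytic function of $(g_1,\dots,g_r)$ on the connected open set $\mathcal U_1\times\dots\times\mathcal U_r$. This is because the singular factors contribute a fixed bounded function, and the other factors have no zeros on the torus. For $a\neq0$ the integral vanishes on an open subset by (ii), hence everywhere. So all of these substitutions preserve $\mu$.

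Fix $z\in\mathbb T^n$ at which no singular $g_j$ vanishes. Since $\mathbb T^n$ is connected, $\mathcal U_j$ is invariant under rotations of the variables. Hence
$$S_j=\{\kappa_h(z):h\in\mathcal U_j\}.$$
This set is connected, and it is open in $L_j$ by (O). By (5) and Lemma 2, there is a sign $\varepsilon$ such that
$$\varepsilon\delta\ge1\quad\text{on }S_1\times\dots\times S_r.$$

**Step 3: replacing $S_j$ by $K_j$.**

Suppose that $\varepsilon\delta\ge1$ on $K_1\times\dots\times K_{j-1}\times S_j\times\dots\times S_r$. Fix rational points in all factors except the $j$-th. Then $\varepsilon\delta$ is an affine function of $\kappa_j$ with rational coefficients, and it is at least $1$ on $S_j$. By Lemma 3, it is at least $1$ on $K_j$.

Rational points are dense in every factor, so the inequality holds with $S_j$ replaced by $K_j$. By induction and Step 1, $\varepsilon\delta\ge1$ on $K_1\times\dots\times K_N$. This proves (i). ∎

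## 4. Proof of Theorem B

Sufficiency follows from the one-variable case of Theorem A, applied for almost every fixed $y$, and Fubini's theorem. For necessity we average over a monodromy group, a device familiar from polynomial moment problems [PM].

**Lemma 4.** *If a unitary $R\in\mathbb C(x)$ preserves $\mu$, then $R$ or $1/R$ vanishes at $0$ and has no pole in the closed unit disc.*

*Proof.* A unitary function of one variable has no pole on $\mathbb T$. By Lemma 2, after replacing $R$ by $1/R$ if necessary, $R:\mathbb T\to\mathbb T$ is an orientation-preserving covering of some degree $d\ge1$. Let $D\ge d$ be the degree of $R$ as a rational function.

Near a general point of $\mathbb T$, let $x_1(w),\dots,x_D(w)$ be the branches of $R^{-1}$. Number them so that the first $d$ take values in $\mathbb T$ when $w\in\mathbb T$. The density of $R_*\mu$ is $1$, so
$$\sum_{i=1}^d\frac{w\,x_i'(w)}{x_i(w)}=1.$$
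This identity persists under analytic continuation. The monodromy group is transitive on the $D$ branches, so averaging over it gives
$$\frac dD\sum_{i=1}^D\frac{w\,x_i'(w)}{x_i(w)}=1.$$

Write $R=p/q$ in lowest terms, with coefficients $p_i$ and $q_i$. The product of all the branches is
$$\Pi(w)=(-1)^D\frac{p_0-wq_0}{p_D-wq_D},$$
and we have shown that $w\Pi'/\Pi=D/d$. So $\Pi$ has a zero of order $D/d$ at $0$. Since $\deg\Pi\le1$, we get $D=d$ and $p_0=0$. In particular $R(0)=0$.

By the argument principle, the number of zeros of $R$ in the disc minus the number of poles there is $d=D$. As $R$ has only $D$ zeros, it has no pole in the disc. ∎

Now suppose that $(R,y)$ preserves the Mahler measure. Then $\int R^ey^b\,d\mu=0$ for all $e\ne0$ and all $b$. By uniqueness of Fourier coefficients, $R(\cdot,y)$ preserves $\mu$ for almost every $y$.

Replace $R$ by $1/R$ if necessary, so that $\operatorname{ord}_xR\ge0$. By (3), we can write $R=\lambda x^ky^bg^*/g$, with $g\in\mathbb C[x,y]$ not divisible by $x$ and coprime to $g^*$. Then $\operatorname{ord}_xR=k-\deg_xg$.

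For almost every $y$, specialization preserves this order, the coprimality, and the condition $g(0,y)\ne0$. For such $y$, every zero of $g(\cdot,y)$ is a pole of $R(\cdot,y)$, and $1/R(\cdot,y)$ does not vanish at $0$. Lemma 4 now shows that $k>\deg_xg$ and that $g(\cdot,y)$ has no zero in the closed disc. ∎

## 5. Proof of Theorem C

The generators of $\Gamma$ and their inverses preserve $\mu$. Every unitary function of one variable is a product of $\lambda x^k$ and factors $\big((x-\alpha)/(1-\bar\alpha x)\big)^{\pm1}$ with $0<|\alpha|<1$. Hence $\Gamma$ contains all the maps
$$\big(\lambda x^{\pm1},\ u(x)y^{\pm1}\big),\qquad|\lambda|=1,\quad u\text{ unitary}.\tag{6}$$
In particular, it contains $s_\alpha$ for $|\alpha|>1$ as well.

For the converse we use a Noether–Fano descent on the area of a Newton polygon. The control of base points by a volume form follows [B]. The descent step is a symmetric version of a mutation of Laurent polynomials [ACGK].

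### 5.1. Base points

Call $f$ a *coordinate* if there is an $h$ such that $(f,h)$ is birational and preserves the Mahler measure. By Lemma 2,
$$\frac{df}f\wedge\frac{dh}h=\pm\Omega,\qquad\text{where }\ \Omega=\frac{dx}x\wedge\frac{dy}y.\tag{7}$$

Write $f=p/q$ with coprime Laurent polynomials, and let $V$ be the pencil spanned by $p$ and $q$. Let $\Delta=\Delta(f)$ be the Newton polygon of a general member of $V$. It is defined up to translation. By (3), $V$ is stable under $F\mapsto x^{e}y^{e'}F^*$ for some integers $e,e'$. Hence $\Delta$ is centrally symmetric.

Let $X$ be a smooth projective toric surface whose fan refines the normal fan of $\Delta$. Its boundary is $D=\sum_\rho D_\rho$, where $\rho$ runs over the primitive generators of the rays. Let $\ell_\rho$ be the lattice length of the face of $\Delta$ on which $\langle\rho,\cdot\rangle$ is minimal.

The pencil $V$ has no fixed component on $X$. By standard toric geometry, its general member $C$ avoids the nodes of $D$ and satisfies
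$$C\cdot D_\rho=\ell_\rho,\qquad C^2=2\operatorname{area}\Delta.$$
Let $P_i$ be the base points of the pencil, including infinitely near ones, and let $\nu_i\geq 1$ be their multiplicities. Let $\sigma_\rho$ be the sum of the $\nu_i$ for which $P_i$ lies over $D_\rho$.

**Lemma 5.** *Every $P_i$ lies over a smooth point of $D$. In particular, $f$ is a morphism $(\mathbb C^*)^2\to\mathbb P^1$. Moreover,*
$$\sum_i\nu_i^2=2\operatorname{area}\Delta,$$
*and $\sigma_\rho\le\ell_\rho$ for all $\rho$, with strict inequality for at least one $\rho$.*

*Proof.* Blow up the $P_i$ successively to get a surface $Y$ on which $f$ is a morphism. Tildes will denote strict transforms. The curve $\tilde C$ is a general fibre of $f$, so $0=\tilde C^2=C^2-\sum\nu_i^2$.

The function $h$ identifies the generic fibre of $f$ with $\mathbb P^1$. So $(f,h):Y\dashrightarrow\mathbb P^1\times\mathbb P^1$ is an isomorphism over a nonempty open subset of the first factor. Call an irreducible curve in $Y$ *horizontal* if $f$ is not constant on it. By (7), $\Omega$ vanishes on no horizontal curve, and has a pole on some horizontal curve.

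On $X$ we have $\operatorname{div}\Omega=-D$, and no $P_i$ lies over a node of $D$. By induction, at each stage of the blowing up we have $\operatorname{div}\Omega=-\tilde D+E$, with $E$ effective and exceptional. Indeed, the exceptional curve over $P_i$ receives the coefficient
$$1-\operatorname{mult}_{P_i}\tilde D+\operatorname{mult}_{P_i}E.$$
This is nonnegative, and it is positive if $P_i\notin\tilde D$.

Suppose some $P_i$ is not on $\tilde D$. Choose a base point $P_j$, equal or infinitely near to $P_i$, that has no further base point above it. Then $P_j\notin\tilde D$, so $\Omega$ vanishes on its exceptional curve. That curve has intersection number $\nu_j>0$ with $\tilde C$, so it is horizontal. This is a contradiction.

Thus every $P_i$ lies on $\tilde D$, and so
$$\ell_\rho-\sigma_\rho=\tilde C\cdot\tilde D_\rho\ge0.$$
The only poles of $\Omega$ on $Y$ are the $\tilde D_\rho$. One of them is horizontal, and for it the inequality is strict. ∎

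### 5.2. Descent

**Lemma 6.** *If $f$ is a coordinate and $\operatorname{area}\Delta(f)>0$, then there is $\gamma\in\Gamma$ with $\operatorname{area}\Delta(f\circ\gamma)<\operatorname{area}\Delta(f)$.*

*Proof.* Put $w_\rho=\max_\Delta\langle\rho,\cdot\rangle-\min_\Delta\langle\rho,\cdot\rangle>0$. Cutting $\Delta$ into triangles from its centre of symmetry gives
$$2\operatorname{area}\Delta=\sum_\rho\ell_\rho w_\rho/2.$$
If every base point over each $D_\rho$ had multiplicity at most $w_\rho/2$, Lemma 5 would give
$$2\operatorname{area}\Delta=\sum_i\nu_i^2\le\sum_\rho\sigma_\rho w_\rho/2<2\operatorname{area}\Delta.$$
So some base point over some $D_\rho$ has multiplicity $\nu>w_\rho/2$. Multiplicities do not increase under blowing up, so we may take it to be a point of $X$.

After a monomial change in $\mathrm{GL}_2(\mathbb Z)$, we have $\rho=(0,1)$, and the point is $(\alpha,0)$ in the chart $\mathbb C^*\times\mathbb C$. Put $w=w_\rho$, and write the members of $V$ as
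$$F=\sum_{j=0}^wF_j(x)y^j,\qquad F_j\in\mathbb C[x^{\pm1}].$$
The multiplicity condition gives the first of the divisibilities
$$(x-\alpha)^{\nu-j}\mid F_j,\qquad(1-\bar\alpha x)^{\nu-w+j}\mid F_j,\tag{8}$$
where nonpositive exponents impose no condition. The second follows by applying the first to the member $x^ey^wF^*$ of $V$.

The two exponents in (8) have sum $2\nu-w>0$. If $|\alpha|=1$, the two linear factors are proportional, so $x-\alpha$ divides every $F_j$. This contradicts the coprimality of $p$ and $q$.

Hence $|\alpha|\ne1$, and the two linear factors are coprime. By (8),
$$\widehat F=\frac{(1-\bar\alpha x)^{w-\nu}}{(x-\alpha)^{\nu}}\,(F\circ s_\alpha)=\sum_jF_j(x)\,(x-\alpha)^{j-\nu}(1-\bar\alpha x)^{w-\nu-j}\,y^j$$
is a Laurent polynomial. In each nonzero coefficient of $y^j$, the lowest exponent of $x$ is unchanged and the highest drops by $2\nu-w$. So the Newton polygon of $\widehat F$ lies in
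$$\Delta\cap\big(\Delta-(2\nu-w,0)\big),$$
which has smaller area than $\Delta$. Finally, $f\circ s_\alpha=\hat p/\hat q$, and cancelling a common factor cannot increase the area. ∎

Now let $(f,h)$ be birational and preserve the Mahler measure. Twice the area of a lattice polygon is an integer. So by Lemma 6, after composing with an element of $\Gamma$, we may assume that $\Delta(f)$ is a segment. After a further monomial change, $f$ depends only on $x$. Then (7) reads
$$\frac{xf'(x)}{f(x)}\cdot\frac yh\frac{\partial h}{\partial y}=\pm1.$$
The second factor is therefore independent of $y$, and equals its value at $y=0$, the integer $\operatorname{ord}_yh$. The first factor is then constant, and equals the integer $\operatorname{ord}_xf$. Both integers must be $\pm1$. So $(f,h)$ has the form (6) and lies in $\Gamma$. ∎

## 6. Proof of Theorem D

Write $\Theta=(\theta_1,\theta_2)$, and let $r$ run over the two roots of $r^2+3r+1=0$. On $\mathbb P^1\times\mathbb P^1$, the pencils of level curves of $\theta_1$ and $\theta_2$ have bidegrees $(2,1)$ and $(1,2)$. Their base points are
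$$\theta_1:\ (r,1/r),\ (0,-3),\ (\infty,-\tfrac13);\qquad\theta_2:\ (r,r),\ (-\tfrac13,0),\ (-3,\infty).$$
These two sets are disjoint, so $\Theta$ has degree $2\cdot2+1\cdot1=5$. Using $3r+2=-r(2r+3)$, we also find
$$\theta_2(r,1/r)=-r^{-3},\qquad\theta_1(r,r)=-r^3.$$
Each of these expressions takes two distinct nonzero values.

Suppose that $\Theta$ is a composite of the stated kind. Since $5$ is prime, $\Theta=\gamma_1\circ\Psi\circ\gamma_2$, where $\gamma_1,\gamma_2\in\Gamma$ and $\Psi$ leaves a variable unchanged. Let $f$ be the corresponding component of $\gamma_1^{-1}$. Then $f\circ\Theta$ is a component of $\gamma_2$. So both $f$ and $f\circ\Theta$ are coordinates, and by Lemma 5 both are morphisms $(\mathbb C^*)^2\to\mathbb P^1$.

For general $\xi$, approach $(r,1/r)$ along the curve $\theta_1=\xi$. This gives
$$f(\xi,-r^{-3})=(f\circ\Theta)(r,1/r).$$
Hence $f$ is constant on each of the two lines $y=-r^{-3}$. In the same way, it is constant on each of the two lines $x=-r^3$.

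Let $a$ and $b$ be the horizontal and vertical widths of $\Delta(f)$. Choose $X$ as in §5.1, with the rays $\pm e_1$ and $\pm e_2$ in its fan. The closure $\Lambda\subset X$ of a line $y=\eta$, with $\eta\in\mathbb C^*$, is smooth, meets $D$ only on $D_{\pm e_1}$, and satisfies $C\cdot\Lambda=a$. Distinct values of $\eta$ give disjoint curves.

If $f$ is constant on $\Lambda$, then $\tilde C\cdot\tilde\Lambda=0$. So the multiplicities of the base points on $\Lambda$ and its strict transforms add up to $a$. Our two horizontal lines and Lemma 5 therefore give
$$2a\le\sigma_{e_1}+\sigma_{-e_1}\le\ell_{e_1}+\ell_{-e_1}\le2b.$$
The two vertical lines give
$$2b\le\sigma_{e_2}+\sigma_{-e_2}\le\ell_{e_2}+\ell_{-e_2}\le2a.$$

All these inequalities must be equalities. So $\Delta(f)$ is a square with sides parallel to the axes, and $\sigma_\rho=\ell_\rho$ for $\rho=\pm e_1,\pm e_2$. For every other ray, $\sigma_\rho=\ell_\rho=0$. This contradicts the strict inequality in Lemma 5. ∎
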